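# A short proof of the effective mass theorem for degenerate Bloch bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chabu, Fermanian Kammerer and Macià described the limiting position density of an electron in a crystal when the critical points of its Bloch band form a manifold. Their proof uses two-microlocal Wigner measures. We prove the full theorem without Wigner measures or pseudodifferential calculus. We cut the solution into frequency windows of width $\varepsilon^{-1/4}$. Windows far from the critical manifold disperse, and the others obey an ordinary effective mass equation by Taylor's formula. This gives an approximation with error $O(\varepsilon^{1/4})$. The theorem then follows from one weak limit, taken on the initial data.

## 1. Introduction

### 1.1. The theorem

Write $D=-i\nabla$ and $\hat f(\eta)=\int e^{-i\eta\cdot x}f(x)\,dx$. Unmarked norms are $L^2$ norms or operator norms. For $0<\varepsilon\le1$ consider on $\mathbb R^d$ the equation

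$$
i\partial_t\psi^\varepsilon=\big(\varepsilon^{-2}H_\varepsilon+V(t,x)\big)\psi^\varepsilon,\qquad \psi^\varepsilon(0)=\psi_0^\varepsilon,\qquad H_\varepsilon=\tfrac12|\varepsilon D|^2+V_{\rm per}(x/\varepsilon).
$$

Let $\lambda(\xi)$ be the $n$-th eigenvalue of $P(\xi)=\frac12|\xi+D_y|^2+V_{\rm per}(y)$ on $L^2(\mathbb R^d/\mathbb Z^d)$, and let $\Pi(\xi)$ be its eigenprojector. The function $\lambda$ is $2\pi\mathbb Z^d$-periodic. We assume the following.

* **(A1)** $V_{\rm per}$ is smooth, real and $\mathbb Z^d$-periodic. $V$ is real and continuous, and $\|V(t)\|_\infty+\operatorname{Lip}V(t)$ is locally bounded in $t$.
* **(A2)** The multiplicity of $\lambda(\xi)$ is constant. In particular $\lambda$ and $\Pi$ are smooth.
* **(A3)** $\Lambda=\{\nabla\lambda=0\}$ is a submanifold. For each $\sigma\in\Lambda$, the kernel of $B_\sigma=d^2\lambda(\sigma)$ is the tangent space $T_\sigma$ of $\Lambda$.
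* **(A4)** $\psi_0^\varepsilon(x)=U^\varepsilon(x,x/\varepsilon)$, where $U^\varepsilon(x,y)=\sum_{k\in\mathbb Z^d}U_k^\varepsilon(x)e^{2\pi ik\cdot y}$ satisfies $\widehat{U^\varepsilon}(\eta,\cdot)\in\operatorname{Ran}\Pi(\varepsilon\eta)$ and, for some $s>d/2$,
$$\sup_\varepsilon\sum_k\int(1+|\varepsilon\eta|^2+|k|^2)^s\,|\widehat{U_k^\varepsilon}(\eta)|^2\,d\eta<\infty .$$

This is Assumption 1.1 of [1], except that $V$ need not be smooth in $x$. The components of $\Lambda$ may have different dimensions. Lebesgue measure on the zero vector space is the unit mass.

Put $N_\sigma=T_\sigma^\perp$ and identify $T^*\Lambda$ with
$$X=\{(v,\sigma):\sigma\in\Lambda,\ v\in T_\sigma\},$$
a closed subset of $\mathbb R^{2d}$. For $(v,\sigma)\in X$, let $m_\phi(v,\sigma)$ be multiplication by $z\mapsto\phi(v+z)$ on $L^2(N_\sigma)$. On the same space, let $S_{v,\sigma}(t)$ be the unitary propagator, from time $0$ to time $t$, of
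$$h_{v,\sigma}(t)=\tfrac12B_\sigma D_z\cdot D_z+V(t,v+z).$$

**Theorem A** ([1, Theorem 1.2]). *Assume (A1)–(A4). There exist a sequence $\varepsilon_k\to0$, a finite positive Radon measure $\nu$ on $X$, and a measurable family of positive operators $M_0(v,\sigma)$ of trace one on $L^2(N_\sigma)$, such that for all $a<b$ and $\phi\in C_c(\mathbb R^d)$,*

$$
\lim_{k\to\infty}\int_a^b\!\!\int\phi\,|\psi^{\varepsilon_k}|^2\,dx\,dt=\int_a^b\!\!\int_X\operatorname{Tr}\big[m_\phi(v,\sigma)M(t,v,\sigma)\big]\,d\nu\,dt. \tag{1}
$$

*Here $M(t,v,\sigma)=S_{v,\sigma}(t)M_0(v,\sigma)S_{v,\sigma}(t)^*$ is the solution, continuous in trace norm, of the Heisenberg equation*
$$i\partial_tM=[h_{v,\sigma}(t),M],\qquad M|_{t=0}=M_0.$$
*The objects $(\varepsilon_k)$, $\nu$ and $M_0$ are constructed from the initial data and $\Lambda$, and do not depend on $V$.*

Measurable means weakly measurable in local orthonormal frames of $N_\sigma$. As usual, the Heisenberg equation holds when tested against vectors in the domain of $h_{v,\sigma}$.

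Theorem 1.2 of [1] prints the commutator with the opposite sign, while Theorem 2.2 there has the sign above. The two statements are equivalent. Let $\mathcal C$ be complex conjugation, which commutes with $h_{v,\sigma}(t)$. Replacing $M$ by $\mathcal CM\mathcal C$ reverses the sign and preserves $\operatorname{Tr}[m_\phi M]$.

### 1.2. Earlier work

For nondegenerate critical points, effective mass theorems were proved by Poupaud and Ringhofer [5], Allaire and Piatnitski [6], and Barletti and Ben Abdallah [7], among others. Dorodnyi [8] gives error estimates for data attached to one point of the dispersion relation.

Theorem A is due to Chabu, Fermanian Kammerer and Macià [1]. They give a simpler account in [2] for isolated critical points and for affine $\Lambda$, and refer back to [1] for curved $\Lambda$. Their extension to band crossings [3] builds on [1]. The lecture notes [4] also work with Wigner measures.

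The only proof of the full theorem that I know is therefore that of [1]. It proceeds as follows.

1. It reduces to a scalar equation through Sobolev estimates for a two-scale equation.
2. It localizes the time-dependent Wigner measure over $\Lambda$.
3. It constructs two-microlocal measures. This requires straightening $\Lambda$ by a Fourier integral operator, estimating the remainder, and checking independence of coordinates.
4. It derives an evolution equation for the operator-valued part of these measures.
5. It constructs their part at infinity by a Gårding inequality, and shows that this part vanishes by a second invariance argument.

### 1.3. What is new

We replace steps 2–5 by an explicit approximation at fixed $\varepsilon$, followed by weak compactness at time zero. Step 1 becomes a single commutator bound in $L^2$.

Fix a real $g\in C_c^\infty(\mathbb R^d)$ supported in the unit ball, with $\|g\|=1$. For $\theta\in\mathbb R^d$ set
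$$
R=\varepsilon^{-1/4},\qquad G_\theta=R^{-d/2}g\Big(\frac{D-\theta}{R}\Big),\qquad \Omega=\{\theta:\operatorname{dist}(\varepsilon\theta,\Lambda)\le2\varepsilon R\}.
$$
For $\theta\in\Omega$, let $\sigma_\theta$ be a point of $\Lambda$ nearest to $\varepsilon\theta$. We take the lexicographically first one, so that the choice is Borel. Put
$$w_\theta=e^{-i\sigma_\theta\cdot x/\varepsilon}\,G_\theta\psi_0^\varepsilon .$$
Finally, let $S_\sigma(t)$ be the propagator on $L^2(\mathbb R^d)$ of the ordinary effective mass Hamiltonian $\frac12B_\sigma D\cdot D+V(t,x)$.

**Theorem B.** *Assume (A1)–(A4). For $a<b$ and compactly supported Lipschitz $\phi$,*
$$
\left|\int_a^b\!\!\int\phi\,|\psi^\varepsilon|^2\,dx\,dt-\int_\Omega\int_a^b\!\!\int\phi\,|S_{\sigma_\theta}(t)w_\theta|^2\,dx\,dt\,d\theta\right|\le C\varepsilon^{1/4}\|\psi_0^\varepsilon\|^2, \tag{2}
$$
*where $C$ is independent of $\varepsilon$ and of the initial data.*

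Each window is compared with the Taylor polynomial of $\lambda$ at a single point, so $\Lambda$ never has to be straightened.

Theorem B involves no subsequence, and I know of no earlier error estimate in the generality of Theorem A. The proof also shows that (A4) can be weakened in both theorems. It is enough that the data are bounded in $L^2$ and lie in the range of the band projector $E_\varepsilon$ of Section 2.

The tools have classical origins. The scalar equation of Section 2 is the one used in [1]. The operators $G_\theta$ form a short-time Fourier transform, or wave packet transform [9]. Lemma 3 is a form of Kato's local smoothing effect [10, 11]. Lemma 5 is the usual compactness of operator-valued measures, as in Gérard [12]. All five lemmas are proved here, and no result of [1–4] is used.

### 1.4. Preliminaries

We use three textbook facts from [13]: analytic perturbation theory for the smoothness in (A2) (§XII.2), the Floquet transform (§XIII.16), and the Dyson series (§X.12).

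The last says the following. If $A$ is self-adjoint, then $A+V(t)$ has a strongly continuous unitary propagator
$$
S=\sum_{j\ge0}S^{(j)},\qquad S^{(0)}(t)=e^{-itA},\qquad S^{(j+1)}(t)=-i\int_0^te^{-i(t-t')A}V(t')S^{(j)}(t')\,dt'. \tag{3}
$$
The series converges in norm, uniformly in $A$ and locally uniformly in $t$. Evolution equations are understood in Duhamel form. By unitarity,
$$
i\partial_tu=(A+V)u+r\quad\Longrightarrow\quad\|u(t)-S(t)u(0)\|\le\Big|\int_0^t\|r(t')\|\,dt'\Big|. \tag{4}
$$

Assumption (A3) gives a constant $c>0$ such that
$$
|B_\sigma z|\ge c|z|\quad(\sigma\in\Lambda,\ z\in N_\sigma),\qquad|\nabla\lambda(\xi)|\ge c\operatorname{dist}(\xi,\Lambda)\quad(\xi\in\mathbb R^d). \tag{5}
$$
Indeed, $\Lambda$ is nonempty and compact modulo $2\pi\mathbb Z^d$, which gives the first bound. If $\sigma\in\Lambda$ is nearest to $\xi$, then $\xi-\sigma\in N_\sigma$ and $\nabla\lambda(\xi)=B_\sigma(\xi-\sigma)+O(|\xi-\sigma|^2)$. This gives the second bound near $\Lambda$. Away from $\Lambda$ it follows from periodicity and compactness.

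Throughout, $I$ is a compact interval containing $0,a,b$, and $\phi$ is supported in $\{|x|\le\rho\}$.

## 2. Removing the periodic potential

Let $p_\varepsilon(\eta)=\varepsilon^{-2}\lambda(\varepsilon\eta)$. Its Hessian is bounded uniformly in $\varepsilon$. Let $u$ solve
$$
i\partial_tu=(p_\varepsilon(D)+V)u,\qquad u(0)=\psi^\varepsilon_0. \tag{6}
$$

**Lemma 1.** *The norms $\|\psi_0^\varepsilon\|$ and $\||\varepsilon D|^2\psi_0^\varepsilon\|$ are bounded uniformly in $\varepsilon$, and*
$$\sup_{t\in I}\|\psi^\varepsilon(t)-u(t)\|\le C\varepsilon\|\psi_0^\varepsilon\|.$$

*Proof.* **The band projector.** Let $Q=[0,1)^d$ and $Y=[0,2\pi)^d$. The Floquet transform and its inverse are
$$
\mathcal Ff(\xi,y)=\sum_{j\in\mathbb Z^d}e^{-ij\cdot\xi}f(y+j),\qquad f(y+j)=\int_Ye^{ij\cdot\xi}\,\mathcal Ff(\xi,y)\,\frac{d\xi}{(2\pi)^d}.
$$
The map $\mathcal F$ is unitary from $L^2(\mathbb R^d)$ onto $L^2(Y,d\xi/(2\pi)^d;L^2(Q))$. It turns $H_1$ into the family $e^{i\xi\cdot y}P(\xi)e^{-i\xi\cdot y}$. Expanding $\lambda$ in its Fourier series shows that it turns $\lambda(D)$ into multiplication by $\lambda(\xi)$.

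The projectors $E(\xi)=e^{i\xi\cdot y}\Pi(\xi)e^{-i\xi\cdot y}$ on $L^2(Q)$ thus define an orthogonal projector $E_1$ on $L^2(\mathbb R^d)$. Let $E_\varepsilon$ be its conjugate by the dilation $f\mapsto f(\cdot/\varepsilon)$. Then $E_\varepsilon$ commutes with $H_\varepsilon$ and
$$
H_\varepsilon E_\varepsilon=\lambda(\varepsilon D)E_\varepsilon. \tag{7}
$$

The function $E(\xi)$ is smooth. It is periodic because $P(\xi+2\pi k)=e^{-2\pi ik\cdot y}P(\xi)e^{2\pi ik\cdot y}$. Its Fourier coefficients $\hat E_j=(2\pi)^{-d}\int_Ye^{ij\cdot\xi}E(\xi)\,d\xi$ therefore decay rapidly in norm. On $L^2(\mathbb R^d)=\bigoplus_jL^2(j+Q)$, the $(j,l)$ block of $E_1$ is $\hat E_{j-l}$.

Let $\beta$ be a bounded Lipschitz function. Subtracting the constant $\beta(l)$ shows that the $(j,l)$ block of $[E_1,\beta]$ has norm at most
$$(|j-l|+2\sqrt d)\,\|\hat E_{j-l}\|\operatorname{Lip}\beta .$$
Young's inequality on $\mathbb Z^d$ gives $\|[E_1,\beta]\|\le C\operatorname{Lip}\beta$. After scaling,
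$$
\|[E_\varepsilon,V(t)]\|\le C\varepsilon\qquad(t\in I). \tag{8}
$$

**The data.** Since $s>d/2$, Cauchy–Schwarz gives
$$
\|\psi_0^\varepsilon\|\le\sum_k\|U_k^\varepsilon\|\le C\Big(\sum_k(1+|k|^2)^s\|U_k^\varepsilon\|^2\Big)^{1/2}\le C'. \tag{9}
$$
We claim that $E_\varepsilon\psi_0^\varepsilon=\psi_0^\varepsilon$. By scaling we may take $\varepsilon=1$ and drop the superscript. By (9) and truncation we may assume that $\hat U(\eta,y)$ has compact support in $\eta$. Now
$$\psi_0(y+j)=(2\pi)^{-d}\int e^{ij\cdot\eta}e^{i\eta\cdot y}\hat U(\eta,y)\,d\eta .$$
Comparison with the inversion formula yields the finite sum
$$\mathcal F\psi_0(\xi,y)=\sum_{\eta\in\xi+2\pi\mathbb Z^d}e^{i\eta\cdot y}\hat U(\eta,y).$$
By (A4), each term lies in $\operatorname{Ran}E(\eta)=\operatorname{Ran}E(\xi)$, which proves the claim.

By (7), it follows that $\frac12|\varepsilon D|^2\psi_0^\varepsilon=(\lambda(\varepsilon D)-V_{\rm per}(x/\varepsilon))\psi_0^\varepsilon$. This is bounded in $L^2$.

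**The comparison.** The function $f=E_\varepsilon\psi^\varepsilon$ has initial value $\psi_0^\varepsilon$. By (7) it satisfies
$$
i\partial_tf=(\varepsilon^{-2}H_\varepsilon+V)f+[E_\varepsilon,V]\psi^\varepsilon=(p_\varepsilon(D)+V)f+[E_\varepsilon,V]\psi^\varepsilon .
$$
By (4) and (8), $f$ is within $C\varepsilon\|\psi_0^\varepsilon\|$ of both $\psi^\varepsilon$ and $u$. ∎

## 3. Two Fourier estimates

The first estimate says that wide frequency windows almost commute with multiplication operators.

**Lemma 2.** *For $f\in L^2(\mathbb R^d)$ and bounded Lipschitz $\beta$,*
$$
\int\|G_\theta f\|^2\,d\theta=\|f\|^2,\qquad\int\|[G_\theta,\beta]f\|^2\,d\theta\le CR^{-2}(\operatorname{Lip}\beta)^2\|f\|^2 .
$$

*Proof.* The identity follows from Plancherel's theorem and $\|g\|=1$. If $\check g$ denotes the inverse Fourier transform of $g$, then
$$
[G_\theta,\beta]f(x)=\int e^{i\theta\cdot y}R^{d/2}\check g(Ry)\,\big(\beta(x-y)-\beta(x)\big)f(x-y)\,dy .
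$$
By Plancherel's theorem in $\theta$, the second integral in the statement is at most
$$(2\pi)^d(\operatorname{Lip}\beta)^2\|f\|^2\int R^d|\check g(Ry)|^2|y|^2\,dy .$$
The last integral equals $CR^{-2}$. ∎

The second estimate says that waves of speed at least $L$ spend time $O(1/L)$ in a ball.

**Lemma 3.** *On $\mathbb R^m$, let $p$ be real and $C^2$, with $\|d^2p\|\le\kappa$ everywhere. Let $L>0$, and let $q$ be a bounded measurable function that vanishes wherever $|\nabla p|<L$. If $i\partial_tf=p(D)f+r$, with $f(0)\in L^2$ and $r\in L^2(I\times\mathbb R^m)$, then*
$$
\int_I\int_{|x|\le\rho}|q(D)f|^2\,dx\,dt\le\frac CL\Big(\|q(D)f(0)\|^2+\int_I\|q(D)r(t)\|^2\,dt\Big).
$$
*The constant depends only on $m,\kappa,I,\rho$.*

*Proof.* Choose a Schwartz function $\omega(t,x)\ge0$ with $\omega\ge1$ on $I\times\{|x|\le\rho\}$ and with $\hat\omega$ supported in the unit ball. For example, take $\omega=|k(\delta\,\cdot)|^2$, where $\hat k\in C_c^\infty$, $k(0)=2$ and $\delta$ is small.

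Let $f_0\in L^2$ have Fourier support in $\{|\nabla p|\ge L\}$. Suppose first that $\hat f_0$ is integrable. Then
$$
\iint\omega\,|e^{-itp(D)}f_0|^2\,dx\,dt=(2\pi)^{-2m}\iint\hat\omega\big(p(\eta)-p(\eta'),\,\eta'-\eta\big)\,\hat f_0(\eta)\overline{\hat f_0(\eta')}\,d\eta\,d\eta' .
$$
Use $2|\hat f_0(\eta)\hat f_0(\eta')|\le|\hat f_0(\eta)|^2+|\hat f_0(\eta')|^2$ and symmetry. The right side is then at most $C\int|Z_\eta|\,|\hat f_0(\eta)|^2\,d\eta$, where
$$
Z_\eta=\{|\zeta|\le1:\ |p(\eta+\zeta)-p(\eta)|\le1\}\subset\{|\zeta|\le1:\ |\nabla p(\eta)\cdot\zeta|\le1+\kappa/2\}.
$$
This slab has volume at most $C/L$ when $|\nabla p(\eta)|\ge L$. Hence
$$\|e^{-itp(D)}f_0\|_{L^2(I\times\{|x|\le\rho\})}\le CL^{-1/2}\|f_0\|.$$
By density, this bound holds without the integrability assumption.

Apply it, with Minkowski's inequality, to the two terms of Duhamel's formula
$$
q(D)f(t)=e^{-itp(D)}q(D)f(0)-i\int_0^te^{-itp(D)}\big(e^{it'p(D)}q(D)r(t')\big)\,dt' .
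$$
Cauchy–Schwarz in $t'$ finishes the proof. ∎

## 4. Proof of Theorem B

Normalize $\|\psi_0^\varepsilon\|=1$. By Lemma 1, replacing $\psi^\varepsilon$ by the solution $u$ of (6) costs $O(\varepsilon)$.

**Splitting into windows.** Polarize the identity in Lemma 2, then use the commutator bound with $\beta=\phi$. Uniformly in $t$,
$$
\langle\phi u,u\rangle=\int\langle G_\theta\phi u,G_\theta u\rangle\,d\theta=\int\langle\phi\,G_\theta u,G_\theta u\rangle\,d\theta+O(R^{-1}). \tag{10}
$$

**Far windows.** Let $\theta\notin\Omega$ and $|\eta-\theta|\le R$. Then $\operatorname{dist}(\varepsilon\eta,\Lambda)\ge\varepsilon R$, so (5) gives $|\nabla p_\varepsilon(\eta)|\ge cR$. Apply Lemma 3 to $u$, with $p=p_\varepsilon$, $q(D)=G_\theta$ and $r=Vu$. Integrating in $\theta$ and using the identity in Lemma 2, we get
$$
\int_{\Omega^c}\int_I\int|\phi|\,|G_\theta u|^2\,dx\,dt\,d\theta\le\frac CR\Big(1+\int_I\|Vu\|^2\,dt\Big)=O(R^{-1}). \tag{11}
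$$

**Near windows.** Let $\theta\in\Omega$ and $\sigma=\sigma_\theta$. Put
$$u_\theta=e^{i\Phi}G_\theta u,\qquad\Phi=t\lambda(\sigma)/\varepsilon^2-\sigma\cdot x/\varepsilon .$$
Then $u_\theta(0)=w_\theta$, the Fourier support of $u_\theta(t)$ lies in $\{|\eta|\le3R\}$, and
$$
i\partial_tu_\theta=\Big(\frac{\lambda(\sigma+\varepsilon D)-\lambda(\sigma)}{\varepsilon^2}+V\Big)u_\theta+e^{i\Phi}[G_\theta,V]u .
$$
Since $\nabla\lambda(\sigma)=0$, Taylor's formula gives, uniformly for $\sigma\in\Lambda$ and $|\eta|\le3R$,
$$
\frac{\lambda(\sigma+\varepsilon\eta)-\lambda(\sigma)}{\varepsilon^2}=\tfrac12B_\sigma\eta\cdot\eta+O(\varepsilon R^3).
$$
Hence (4) gives, for $t\in I$,
$$
\|u_\theta(t)-S_{\sigma_\theta}(t)w_\theta\|\le\int_I\Big(C\varepsilon R^3\|G_\theta u(t')\|+\|[G_\theta,V(t')]u(t')\|\Big)\,dt' .
$$
By Lemma 2, the right side is $O(\varepsilon R^3+R^{-1})$ in $L^2(\Omega,d\theta)$. Both $u_\theta(t)$ and $S_{\sigma_\theta}(t)w_\theta$ have norm at most $1$ in $L^2(\Omega\times\mathbb R^d)$, and $|u_\theta|=|G_\theta u|$. By Cauchy–Schwarz,
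$$
\int_\Omega\int\phi\,|G_\theta u(t)|^2\,dx\,d\theta=\int_\Omega\int\phi\,|S_{\sigma_\theta}(t)w_\theta|^2\,dx\,d\theta+O(\varepsilon R^3+R^{-1}). \tag{12}
$$

Integrate (10) and (12) over $[a,b]$ and use (11). The total error is $O(\varepsilon+R^{-1}+\varepsilon R^3)=O(\varepsilon^{1/4})$. ∎

## 5. Proof of Theorem A

### 5.1. Slicing

The operator $B_\sigma D\cdot D$ contains no derivative along $T_\sigma$. So $v\in T_\sigma$ is only a parameter in the effective mass equation: for $w\in L^2(\mathbb R^d)$,
$$
(S_\sigma(t)w)(v+\cdot)=S_{v,\sigma}(t)\big[w(v+\cdot)\big]\quad\text{in }L^2(N_\sigma),\ \text{for a.e. }v. \tag{13}
$$
Indeed, the free group and multiplication by $V$ act slice by slice, and hence so does each term of (3). Define the time-averaged observable
$$
K(v,\sigma)=\int_a^bS_{v,\sigma}(t)^*\,m_\phi(v,\sigma)\,S_{v,\sigma}(t)\,dt ,
$$
as a strong integral. It does not depend on $\varepsilon$.

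To work in one Hilbert space, we use the isometries
$$
J_\sigma:L^2(N_\sigma)\to L^2(\mathbb R^d),\qquad(J_\sigma f)(v'+z)=\pi^{-\dim T_\sigma/4}e^{-|v'|^2/2}f(z)\quad(v'\in T_\sigma,\ z\in N_\sigma).
$$
Let $\mathcal K$ be the space of compact operators on $L^2(\mathbb R^d)$. For bounded norm-continuous $A:X\to\mathcal K$ set
$$
\ell_\varepsilon(A)=\int_\Omega\int_{T_{\sigma_\theta}}\big\langle A(v,\sigma_\theta)\,w_{\theta,v},\,w_{\theta,v}\big\rangle\,dv\,d\theta,\qquad w_{\theta,v}=J_{\sigma_\theta}\big[w_\theta(v+\cdot)\big].
$$
These linear forms involve only the initial data and $\Lambda$. They are positive, meaning that $\ell_\varepsilon(A)\ge0$ whenever $A\ge0$ pointwise. Since $\int\|w_{\theta,v}\|^2\,dv=\|w_\theta\|^2$, Lemma 2 gives
$$|\ell_\varepsilon(A)|\le\|\psi_0^\varepsilon\|^2\sup_X\|A\|.$$

By (13) and $J_\sigma^*J_\sigma=1$, the estimate (2) reads
$$
\int_a^b\!\!\int\phi\,|\psi^\varepsilon|^2\,dx\,dt=\ell_\varepsilon(JKJ^*)+O(\varepsilon^{1/4}). \tag{14}
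$$
The next lemma checks that $JKJ^*$ is an admissible test function.

**Lemma 4.** *The map $(v,\sigma)\mapsto J_\sigma K(v,\sigma)J_\sigma^*$ is bounded and norm-continuous from $X$ to $\mathcal K$. It vanishes for $|v|>\rho$.*

*Proof.* We have $\|K\|\le(b-a)\|\phi\|_\infty$. Since $v\perp z$, the function $\phi(v+z)$ vanishes unless $|v|\le\rho$ and $|z|\le\rho$.

Define $K_L$ like $K$, with $m_\phi$ replaced by $F=m_\phi\mathbf 1_{|D_z|\le L}$. Apply Lemma 3 on $N_\sigma$, with $p(\zeta)=\frac12B_\sigma\zeta\cdot\zeta$, with $q=\mathbf 1_{|\zeta|>L}$, and with the potential term as the source. By (5),
$$
\int_a^b\|m_\phi\mathbf 1_{|D_z|>L}\,S_{v,\sigma}(t)f\|^2\,dt\le CL^{-1}\|f\|^2 .
$$
Thus $\|K-K_L\|\le CL^{-1/2}$ uniformly on $X$. It suffices to prove compactness and continuity for $JK_LJ^*$.

For $\sigma$ near a given $\sigma_0\in\Lambda$, Gram–Schmidt provides orthogonal maps $O_\sigma$ of $\mathbb R^d$, continuous in $\sigma$, with $O_\sigma N_{\sigma_0}=N_\sigma$. Use them to identify $L^2(N_\sigma)$ with $L^2(N_{\sigma_0})$. Then the following hold.

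* $F$ has kernel $\phi(v+O_\sigma z)k_L(z-z')$ with a fixed $k_L\in L^2$. So it is Hilbert–Schmidt, and continuous in $(v,\sigma)$ for that norm.
* $J_\sigma$ becomes $f\mapsto(J_{\sigma_0}f)\circ O_\sigma^{-1}$, which is strongly continuous in $\sigma$.
* The group $\exp(-\frac{it}2B_\sigma O_\sigma D_z\cdot O_\sigma D_z)$ and multiplication by $V(t,v+O_\sigma z)$ are strongly continuous in $(t,v,\sigma)$, by dominated convergence. By (3), so is $S_{v,\sigma}(t)$. By unitarity, so is its adjoint.

Thus $W=J_\sigma S_{v,\sigma}(t)^*$ is a strongly continuous family of isometries. It follows that $WFW^*$ is compact and norm-continuous in $(t,v,\sigma)$. This is clear when $F$ is a fixed operator of rank one, and follows in general by approximation in norm. Integrating over $t\in[a,b]$ gives $JK_LJ^*$. ∎

### 5.2. Weak compactness

Let $C_0(X;\mathcal K)$ be the space of norm-continuous maps $X\to\mathcal K$ that tend to zero at infinity.

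**Lemma 5.** *Every bounded sequence of positive linear forms on $C_0(X;\mathcal K)$ has a subsequence converging pointwise to a form*
$$A\mapsto\int_X\operatorname{Tr}(A\Gamma)\,d\mu .$$
*Here $\mu$ is a finite positive Radon measure, and $\Gamma$ is a measurable family of positive operators of trace one on $L^2(\mathbb R^d)$.*

*Proof.* Fix an orthonormal basis $(e_i)$ of $L^2(\mathbb R^d)$. The maps $f\,\langle\cdot,e_i\rangle e_j$, with $f\in C_0(X)$, span a dense subspace of $C_0(X;\mathcal K)$. In particular this space is separable, so a subsequence converges pointwise to a bounded positive form $\ell$.

By Riesz's theorem there are complex measures $\mu_{ij}$ with
$$\int f\,d\mu_{ij}=\ell\big(f\,\langle\cdot,e_i\rangle e_j\big).$$
Since $\ell$ is positive, the matrix $(\mu_{ij}(Z))$ is positive semidefinite for every Borel set $Z$. The measure $\mu=\sum_i\mu_{ii}$ has mass at most $\|\ell\|$, as one sees by testing with finite-rank projectors. By positive semidefiniteness, each $\mu_{ij}$ is absolutely continuous with respect to $\mu$.

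Let $\Gamma_{ij}=d\mu_{ij}/d\mu$. Test against the countably many finitely supported vectors with entries in $\mathbb Q+i\mathbb Q$. This shows that $(\Gamma_{ij})$ is positive semidefinite almost everywhere. Also $\sum_i\Gamma_{ii}=1$ almost everywhere. After a change on a null set, $(\Gamma_{ij})$ is therefore the matrix of a positive operator $\Gamma$ of trace one.

The formula for $\ell$ holds on the spanning maps, and hence on all of $C_0(X;\mathcal K)$. ∎

### 5.3. Conclusion

Apply Lemma 5 to the forms $\ell_\varepsilon$, along any sequence tending to zero. We obtain $(\varepsilon_k)$, $\mu$ and $\Gamma$, independent of $a,b,\phi$ and $V$, such that
$$
\ell_{\varepsilon_k}(A)\longrightarrow\int_X\operatorname{Tr}(A\Gamma)\,d\mu\qquad\text{for all }A\in C_0(X;\mathcal K). \tag{15}
$$

The map $JKJ^*$ need not decay in $\sigma$, but no mass escapes in that direction. If $\theta\in\Omega$ and $|\eta-\theta|\le R$, then $|\sigma_\theta|\le|\varepsilon\eta|+3$. Lemmas 1 and 2 therefore give
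$$
\int_\Omega|\sigma_\theta|^4\,\|w_\theta\|^2\,d\theta\le\|(|\varepsilon D|+3)^2\psi_0^\varepsilon\|^2\le C .
$$
Take $\chi\in C_c(\mathbb R^d;[0,1])$ equal to $1$ on the unit ball. By Lemma 4, the map $\chi(\sigma/r)JKJ^*$ belongs to $C_0(X;\mathcal K)$. By the last bound, inserting this cutoff changes $\ell_\varepsilon(JKJ^*)$ by $O(r^{-4})$, uniformly in $\varepsilon$. Letting $r\to\infty$ and using dominated convergence, we see that (15) also holds for $A=JKJ^*$.

Now set
$$
\tau=\operatorname{Tr}(J^*\Gamma J)\in[0,1],\qquad\nu=\tau\mu,\qquad M_0=\tau^{-1}J^*\Gamma J .
$$
Where $\tau=0$, let $M_0$ be the orthogonal projector onto the span of $e^{-|z|^2/2}$. Then $M_0$ is positive and has trace one. It is measurable because $J_\sigma$ is strongly continuous in local frames.

For compactly supported Lipschitz $\phi$, formulas (14) and (15) give
$$
\lim_{k\to\infty}\int_a^b\!\!\int\phi\,|\psi^{\varepsilon_k}|^2\,dx\,dt=\int_X\operatorname{Tr}(KM_0)\,d\nu=\int_a^b\!\!\int_X\operatorname{Tr}\big[m_\phi\,S_{v,\sigma}(t)M_0S_{v,\sigma}(t)^*\big]\,d\nu\,dt .
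$$
This is (1). The integrals on both sides are bounded by $C(b-a)\|\phi\|_\infty$, uniformly in $k$. Uniform approximation therefore extends (1) to every $\phi\in C_c(\mathbb R^d)$.

Finally, $M=SM_0S^*$ is continuous in trace norm, because $S=S_{v,\sigma}(t)$ is strongly continuous and $M_0$ is trace class. For $f$ in the domain of $h_{v,\sigma}$ we have $\partial_tS^*f=iS^*h_{v,\sigma}(t)f$. For two such vectors $f,f'$, differentiating $\langle M_0S^*f,S^*f'\rangle$ gives the Heisenberg equation. This proves Theorem A. ∎

### 5.4. Isolated critical points

The construction also identifies the limit in the classical case. Let $\sigma$ be an isolated point of $\Lambda$, so that $N_\sigma=\mathbb R^d$ and $J_\sigma=1$. After a further extraction, $e^{-i\sigma\cdot x/\varepsilon_k}\psi_0^{\varepsilon_k}$ has a weak limit $\psi_\sigma$.

Let $A=\langle\cdot,f\rangle f$ at $(0,\sigma)$ and $A=0$ elsewhere. For small $\varepsilon=\varepsilon_k$, the substitution $\theta=\sigma/\varepsilon+R\zeta$ gives
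$$
\ell_\varepsilon(A)=\int_{|\zeta|\le2}\big|\big\langle e^{-i\sigma\cdot x/\varepsilon}\psi_0^\varepsilon,\ g(D/R-\zeta)f\big\rangle\big|^2\,d\zeta .
$$
Since $g(D/R-\zeta)f\to g(-\zeta)f$ in $L^2$, this tends to $|\langle\psi_\sigma,f\rangle|^2$. Hence
$$\nu(\{(0,\sigma)\})\,M_0(0,\sigma)=\langle\cdot,\psi_\sigma\rangle\psi_\sigma .$$
The point $\sigma$ thus contributes the density $|S_\sigma(t)\psi_\sigma|^2$ to (1). This is the usual effective mass theorem; compare [1, Corollary 1.4].
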